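# Can Critical Anderson States Have a Proper Dimension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horváth and Markoš described critical Anderson states by a probability density $p(d)$ of spatial dimensions. They showed that the top of its support obeys $d_{\max}\le d_{\rm IR}$, where $d_{\rm IR}$ is the effective counting dimension, and their simulations in $D=3$ suggested $d_{\max}\approx d_{\rm IR}\approx 8/3$. We prove a stronger inequality for the same Hamiltonian. If the typical local density of states, broadened by $L^{-z}$ with $D/2<z\le d_{\rm IR}$, falls at least as fast as $L^{-x}$, then $d_{\rm IR}-d_{\max}\ge\min\{x,\,D-d_{\rm IR}\}$. No multifractal ansatz or field theory is used. Any $x>0$ thus excludes $d_{\max}=d_{\rm IR}<D$. For $d_{\rm IR}=8/3$ and $x\ge1/3$ the bound reads $d_{\max}\le7/3$. We also prove that $p(d)$ is a single $\delta$-function whenever the local density of states at the level spacing has a single typical exponent. The value of $x$ at the transition is an input, which we do not derive.

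**1. Introduction.** How much of space does an electron use at the Anderson transition [1]? Horváth and Markoš have approached this question by counting. For a state with probabilities $p_r$ on $N=L^D$ sites, the effective number of sites $\mathcal N_\star=\sum_r\min\{1,Np_r\}$ grows as $L^{d_{\rm IR}}$. They found $d_{\rm IR}\approx8/3$ at the $D=3$ critical point [2].

In Ref. [3] they resolved this space further. The *dimension content* $p(d)$ is the probability density for the electron to sit on a set of dimension $d$. They proved $d_{\max}\le d_{\rm IR}$ and called a state *of proper dimension* when equality holds. Their simulations suggested the support $[4/3,8/3]$, with a discrete part at $d\approx2$, and were consistent with proper dimension.

This picture is disputed. Conventional multifractal theory [4] takes the singularity spectrum $f(\alpha)$ to be smooth, concave and subject to the symmetry of Ref. [5]. It then gives $d_{\rm IR}=f(D)$ [6], puts all probability at the information dimension $D_1$, and relates $D_1$ to the typical local density of states (LDOS) [7]. The same assumptions imply $f(D)\ge(D+D_1)/2$. They rest on $\sigma$-model arguments and on simulations of moments, however. Horváth and Markoš have conjectured that the true spectrum departs from them in just the way needed for $d_{\max}=d_{\rm IR}$ [8].

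Here we work directly from the Hamiltonian. Let $x$ be the decay exponent of the typical LDOS, the usual order parameter of the transition [9]. For the broadenings specified below we prove
$$
d_{\rm IR}-d_{\max}\;\ge\;\min\{x,\;D-d_{\rm IR}\}.\tag{1}
$$
The inequality of Ref. [3] is the case $x=0$.

The idea can be seen on a "comb". Couple a site of potential $v$ to levels with spacing $\delta$, so that its escape rate is $y$. Its weight in an eigenstate near zero energy is $M^{-1}y^2/(y^2+v^2)$, where $M=\pi y/\delta$. Suppose that a state involves such sites with potentials spread over a range $W$, about one per interval $\delta$. Its probability then sits on about $M$ resonant sites, those with $|v|\lesssim y$. But the weight stays above $1/N$ up to $|v|\sim y\sqrt{N/M}$. Thus $\mathcal N_\star$ counts about $\min\{\sqrt{NM},WM/y\}$ sites, far more than $M$ when $y\ll1$ and $M\ll N$.

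This mechanism is known from Rosenzweig–Porter models [10,11]. Our task is to show that it survives for an arbitrary arrangement of levels and couplings.

**2. The Formalism.** On the periodic cube with $N=L^D$ sites, consider
$$
H=\sum_r\epsilon_r\,c_r^\dagger c_r+\sum_{\langle rr'\rangle}\bigl(c_r^\dagger c_{r'}+{\rm h.c.}\bigr),
$$
with independent $\epsilon_r$ uniform in $J=[-W/2,W/2]$. Fix an energy $E_c$ such that
$$
g\equiv W/2-2D-|E_c|>0.
$$
This holds at the $D=3$ critical point $(E_c,W)=(0,16.543)$ [12]. Throughout, $L$ is large, and the positive constants $c,C$ depend only on $D,W,E_c$.

The symbols $\mathbb E$ and $\mathbb P$ refer to the disorder. States are taken from a window $I_0=[E_c-\eta_0,E_c+\eta_0]$, with average
$$
\langle X\rangle=\mathbb E\sum_{E_m\in I_0}X[\psi_m]\Big/\,\mathbb E\sum_{E_m\in I_0}1 .
$$
With $p_r=|\psi(r)|^2$, define
$$
\mathcal N_t=\sum_r\min\{1,tp_r\},\qquad w(M)=\Bigl\langle\sum_{r:\;p_r\le1/M}p_r\Bigr\rangle .
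$$
Thus $\mathcal N_\star=\mathcal N_N$, and $w(L^d)$ is the probability of finding the electron in dimension $d$ or higher. We set
$$
d_{\rm IR}=\limsup_{L\to\infty}\frac{\ln\langle\mathcal N_\star\rangle}{\ln L},
$$
$$
d_{\max}=\sup\{d:\limsup_L w(L^d)>0\},\qquad d_{\min}=\sup\{d:w(L^d)\to1\}.
$$

Reference [3] works with the number $\nu(q)$ of most probable sites that together carry probability $q$. If $\nu(q)\ge M$, sites with $p_r\le1/M$ carry at least $1-q$. If $\nu(q)\ll M$, they carry at most $1-q+o(1)$. Hence, if typical states have $\nu(q)=L^{d(q)+o(1)}$, then $w(L^d)$ tends to the integral of $p$ above $d$ at continuity points. The two definitions therefore agree whenever the mean counts used in Ref. [3] grow like the typical ones.

Let $\rho={\rm Im}\,G_{00}(E_c+i\eta)$ be the LDOS at the origin, up to a factor $\pi$. We take $\eta=L^{-z+o(1)}$ with $0<z\le D$, and allow two settings:

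- **(A)** $\eta_0=\eta$.
- **(B)** $\eta_0\le\eta$ and $z>D/2$.

Setting (B) includes windows of one level spacing, the regime of the simulations. The LDOS exponents are
$$
x=\sup\{x':L^{x'}\rho\to0\},\qquad \bar x=\inf\{x':L^{x'}\rho\to\infty\},
$$
with limits taken in probability. Since $\mathbb E\rho\le\pi/W$ and $\rho\ge c\eta$, we have $0\le x\le z$.

Let $H'$ be $H$ with the origin removed, and let $\chi$ be the indicator of the neighbors of the origin. Then
$$
G_{00}(\zeta)=\frac1{\epsilon_0-F(\zeta)},\qquad F(\zeta)=\zeta+\langle\chi,(H'-\zeta)^{-1}\chi\rangle,\tag{2}
$$
and $F$ does not depend on $\epsilon_0$. The core of the argument is a deterministic property of such functions.

**Lemma.** *Let $F(\zeta)=a+b\zeta+\int d\sigma(\lambda)/(\lambda-\zeta)$, where $a$ is real, $b\ge0$, and $\sigma\ge0$ consists of at most $N$ atoms. Let $I=[E_c-\eta,E_c+\eta]$, $\Gamma={\rm Im}\,F(E_c+i\eta)$ and $n=\lceil2\log_2N\rceil$. For $0<M\le t$ put*
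$$
\Phi(B)=\int_B\mathbf 1_{F(E)\in J}\,\min\{t,F'(E)\}\,dE,\qquad
A(B)=\{E\in B:F(E)\in J,\ F'(E)\ge M\}.
$$
*Then, for $0<y\le W/(1600n^2)$,*
$$
\Phi(I)\ge c\,n^{-5}\Lambda\,\bigl(|A(I)|-C\eta\kappa\bigr),\tag{3}
$$
*where*
$$
\Lambda=\min\Bigl\{\sqrt{tM},\frac My\Bigr\},\qquad
\kappa=\min\Bigl\{1,\frac{n\Gamma}y\Bigr\}+\frac{n^2y}{\eta M}+\frac1N .
$$

*Proof.* We may assume that $F$ is not constant. For real $v\ne a$, the function $G_v=1/(v-F)$ equals a real constant plus $\int d\mu_v(\lambda)/(\lambda-\zeta)$. The measure $\mu_v$ has an atom of weight $p=1/F'(E)$ at each solution of $F(E)=v$. The substitution $v=F(E)$, which is spectral averaging [13,14], gives
$$
\Phi(B)=\int_Jdv\sum_{\text{atoms of }\mu_v\text{ in }B}\min\{1,tp\}\;\ge\;\int_Jdv\,\min\{1,t\mu_v(B)\}.\tag{4}
$$

*Step 1: discarding energies.* Put $K=100n$ and $\delta_k=2^{-k}\eta$ for $0\le k\le n$. Call $E\in A(I)$ *good* if

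1. ${\rm Im}\,F(E+i\delta_k)\le y$ for all $k$;
2. $E$ is at distance at least $2\delta_n$ from all poles of $F$;
3. $E$ is at distance at least $4nKy/M$ from the ends of $I$.

For $\delta\le\eta$, the Poisson formula gives
$$
\int_I{\rm Im}\,F(E+i\delta)\,dE\le2\pi\eta\,{\rm Im}\,F(E_c+i\eta+i\delta)\le4\pi\eta\Gamma .
$$
So condition 1 fails on a set of measure at most $\min\{2\eta,\,4\pi(n+1)\eta\Gamma/y\}$. Conditions 2 and 3 fail on sets of measure at most $4\eta/N$ and $8nKy/M$. The good energies therefore have measure at least $|A(I)|-C\eta\kappa$.

Those with $F'(E)>t$ contribute $t\ge\Lambda$ per unit length to $\Phi(I)$. It remains to treat good $E$ with $S\equiv F'(E)\in[M,t]$.

*Step 2: choosing a scale.* Write $u=\lambda-E$ and
$$
S(\delta)=\frac{{\rm Im}\,F(E+i\delta)}\delta=b+\int\frac{d\sigma}{u^2+\delta^2}\le S .
$$
Condition 2 gives $S(\delta_n)\ge4S/5$. Conditions 1 and 3 give $S(\eta)\le y/\eta\le S/2$. Hence some $\delta=\delta_k$ with $k\ge1$ satisfies
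$$
S(\delta)-S(2\delta)\ge\frac S{4n},\qquad\text{and so}\qquad \delta S\le4n\,\delta S(\delta)\le4ny .\tag{5}
$$
By condition 3, the interval $B_E=[E-K\delta,E+K\delta]$ lies in $I$.

*Step 3: detuning.* Take $v$ with $s\equiv|v-F(E)|\ge K\delta S$, and put
$$
T(\delta')=\int\frac{d\mu_v}{u^2+\delta'^2}=\frac{S(\delta')}{|v-F(E+i\delta')|^2},\qquad T(0)=\frac S{s^2}.
$$
The representation of $F$ gives $|F(E+i\delta')-F(E)|\le\delta'S\le2s/K$ for $\delta'\le2\delta$. Thus $|v-F(E+i\delta')|^{-2}$ equals $s^{-2}$ within a relative error $5/K$. By (5),
$$
T(\delta)-T(2\delta)\ge\frac S{s^2}\Bigl(\frac1{4n}-\frac{10}K\Bigr).
$$
The left side is the $\mu_v$-integral of $3\delta^2/[(u^2+\delta^2)(u^2+4\delta^2)]$. This kernel is at most $\delta^{-2}$ on $B_E$ and at most $3/(K^2u^2)$ outside. The outside therefore contributes at most $3T(0)/K^2$, and
$$
\mu_v(B_E)\ge\frac{\delta^2S}{8n\,s^2}.\tag{6}
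$$

*Step 4: summing.* Let $s_1=\min\{K\delta\sqrt{tS},\,W/4\}$. Then $s_1\ge K\delta S$, by $S\le t$, (5) and the bound on $y$. Consider the values $v$ at distance between $s_1$ and $2s_1$ from $F(E)$, in the direction of the center of $J$. They all lie in $J$, and for them (6) gives $t\mu_v(B_E)\ge1/(32nK^2)$. By (4) and (5),
$$
\frac{\Phi(B_E)}{|B_E|}\ge\frac1{64nK^2}\min\Bigl\{\sqrt{tS},\frac W{4K\delta}\Bigr\}\ge c\,n^{-5}\Lambda .
$$
By Vitali's covering lemma, some disjoint family of intervals $B_E$ has total length at least one fifth of the measure of the energies being treated. Adding their contributions proves (3). ∎

**3. Anderson Criticality.** Define the Rényi dimensions for $0<\beta<1$ by $(1-\beta)D_\beta=\limsup_L\ln\langle\sum_rp_r^\beta\rangle/\ln L$.

**Theorem.** *In either setting (A) or (B),*
$$
d_{\max}\le\max\{d_{\rm IR}-x,\;\;z-x,\;\;2d_{\rm IR}-D\},\tag{7}
$$
$$
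z-\bar x\;\le\;d_{\min}\;\le\;d_{\max}\;\le\;D-x .\tag{8}
$$
*In particular, (1) holds if $z\le d_{\rm IR}$. If $d_{\max}>z-x$, then also*
$$
D_\beta\ge d_{\max}+\frac{1-2\beta}{1-\beta}\,x,\qquad0<\beta<1/2 .\tag{9}
$$

*Proof.* Take $F$ from (2). We first establish the finite-size inequality
$$
\langle\mathcal N_t\rangle\ge c\,n^{-5}\Lambda\,\bigl[w(M)-C\,\mathbb E\kappa-CN\eta^2\bigr]\tag{10}
$$
for $C\le M\le t$ and $y$ as in the Lemma. The last term is present only in setting (B).

*Step 1: setting (A).* Levels are almost surely simple, since the discriminant of $H$ is a nonzero polynomial in the potentials. The atoms of $\mu_{\epsilon_0}$ are thus the weights $|\psi_m(0)|^2$. Translation invariance and the substitution in (4) give
$$
\langle\mathcal N_t\rangle=\frac{\mathbb E\,\Phi(I_0)}Z,\qquad w(M)=\frac{\mathbb E|A(I_0)|}Z,\qquad Z=\int_{I_0}\mathbb P\bigl(F(E)\in J\bigr)\,dE.\tag{11}
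$$

We need $Z\ge c\eta_0$, a finite-volume form of Wegner's lower bound on the density of states [13,15]. Let $|E-E_c|\le g/3$ and take a cube of side $\ell=4D+1$. If all its potentials lie in the lowest $g/3$ of $J$, the isolated cube has $\ell^D$ levels below $E$. If they all lie in the highest $g/3$, it has none. Restoring the $2D\ell^{D-1}$ bonds to the exterior changes a level count by at most that number. So the two counts for $H$ differ, whatever the exterior potentials are.

Now sample low and high values independently, and switch the sites one at a time. At some site a level must cross $E$, so the function $F$ of that site satisfies $F(E)\in J$. Each intermediate configuration has density at most $(3W/g)^{\ell^D}$ relative to the true law. A union bound and translation invariance give $\mathbb P(F(E)\in J)\ge c$.

In setting (A) we have $I_0=I$, and (10) follows by averaging (3).

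*Step 2: setting (B).* Fix $E\in I_0$. We replace the energy integral by a common shift of many potentials. Such a shift is cheap when $N\eta^2\ll1$, as in the argument of Ref. [16].

Let $e(v)$ be the distance from $v\in J$ to the ends of $J$. Put $h(v)=\sin^2[3\pi e(v)/2g]$ for $e(v)\le g/3$, and $h(v)=1$ elsewhere in $J$. Mark each site $r\ne0$ independently with probability $h(\epsilon_r)$. Let $R$ be the set of marked sites and $Q$ the set of unmarked sites other than the origin.

Given the marks, the potentials on $R$ are independent with density proportional to $h$. Write $P(\epsilon)$ for their joint density, and $\epsilon^\theta$ for the configuration in which they are all lowered by $\theta$. Let $\mathcal G$ be the event that $P(\epsilon^\theta)\ge P(\epsilon)/2$ for all $|\theta|\le\eta$.

Except with probability $CN\eta^3$, all $e(\epsilon_r)\ge2\eta$ on $R$. Taylor's formula then gives
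$$
\ln\frac{P(\epsilon^\theta)}{P(\epsilon)}\ge-\eta\,\Bigl|\sum_{r\in R}(\ln h)'(\epsilon_r)\Bigr|-C\eta^2\sum_{r\in R}e(\epsilon_r)^{-2}.
$$
The terms of the first sum have mean zero and bounded variance. Those of the second have bounded mean. Hence $\mathbb P(\mathcal G^c)\le CN\eta^2$. For $f\ge0$ and $|\theta|\le\eta$, changing variables gives
$$
\mathbb Ef(\epsilon)\ge\tfrac12\mathbb E[\mathbf 1_{\mathcal G}f(\epsilon^\theta)],\qquad
\mathbb Ef(\epsilon^\theta)\ge\tfrac12\mathbb E[\mathbf 1_{\mathcal G}f(\epsilon)].\tag{12}
$$

Next let $Y=H'-E$. Potentials on $Q$ are within $g/3$ of the ends of $J$, so $\|Y_{QQ}^{-1}\|\le3/g$. Eliminate $Q$ by setting
$$
\tilde Y=Y_{RR}-Y_{RQ}Y_{QQ}^{-1}Y_{QR},\qquad\tilde\chi=\chi_R-Y_{RQ}Y_{QQ}^{-1}\chi_Q .
$$
The value of $F(E)$ in the configuration $\epsilon^\theta$ is then
$$
\tilde F(\theta)=E+\langle\chi_Q,Y_{QQ}^{-1}\chi_Q\rangle+\langle\tilde\chi,(\tilde Y-\theta)^{-1}\tilde\chi\rangle ,
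$$
which has the form required by the Lemma. We compare $\tilde F$ with $F$ in two ways.

First, in the configuration $\epsilon^\theta$ let $\phi=(H'-E)^{-1}\chi$. Then $F'(E)=1+\|\phi\|^2$ and $\tilde F'(\theta)=\|\phi_R\|^2$. Since $\phi_Q=Y_{QQ}^{-1}(\chi_Q-Y_{QR}\phi_R)$,
$$
\tilde F'(\theta)\le F'(E)\le C\bigl(1+\tilde F'(\theta)\bigr).\tag{13}
$$

Second, for any Hermitian $Y$,
$$
{\rm Im}\langle\chi,(Y-i\eta)^{-1}\chi\rangle=\min_\phi\bigl[\eta\|\phi\|^2+\eta^{-1}\|Y\phi-\chi\|^2\bigr].
$$
For every $\phi$ we have $\tilde Y\phi_R-\tilde\chi=(Y\phi-\chi)_R-Y_{RQ}Y_{QQ}^{-1}(Y\phi-\chi)_Q$. Using $\phi_R$ as a trial vector for $\tilde Y$ therefore gives ${\rm Im}\,\tilde F(i\eta)\le C\,{\rm Im}\,F(E+i\eta)\le3C\Gamma$.

Apply the Lemma to $\tilde F$ on $[-\eta,\eta]$, with $M$ replaced by $M/2C$, where $C$ is the constant in (13). Call the resulting integral $\tilde\Phi$ and the resulting set $\tilde A$. Average (12) over $\theta$ and use (13). This yields
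$$
\mathbb E\bigl[\mathbf 1_{F(E)\in J}\min\{t,F'(E)\}\bigr]\ge\frac{\mathbb E[\mathbf 1_{\mathcal G}\tilde\Phi]}{4\eta},
$$
$$
\mathbb E[\mathbf 1_{\mathcal G}|\tilde A|]\ge\eta\,\bigl[\mathbb P(F(E)\in J,\,F'(E)\ge M)-3\,\mathbb P(\mathcal G^c)\bigr].
$$
Join these two inequalities by (3), integrate over $E\in I_0$, and use (11). This proves (10) in setting (B).

*Step 3: exponents.* By (2), $\Gamma=\rho\,|\epsilon_0-F(E_c+i\eta)|^2$. For any $\gamma>0$, the last factor lies between $L^{-\gamma}$ and $L^\gamma$ with probability tending to one. The lower bound holds because $\epsilon_0$ is independent of $F$ and has bounded density. The upper bound follows from the estimate $\mathbb E|(H'-\zeta)^{-1}_{rr'}|^{1/2}\le C$, which is uniform in volume and energy [17]. Hence $\Gamma$ has the same exponents $x,\bar x$ as $\rho$.

If $x=0$, all claims except the first inequality in (8) follow from the elementary bound $\langle\mathcal N_t\rangle\ge Mw(M)$ for $t\ge M$. If $d_{\max}\le z-x$, then (7) and the last inequality in (8) are immediate.

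Otherwise choose $0<x'<x$ and $d$ with $z-x'<d<d_{\max}$. Set $y=L^{-x'}$ and $M=L^d$. All error terms in (10) tend to zero, while $w(M)$ stays bounded away from zero along a sequence of sizes. Along that sequence,
$$
\langle\mathcal N_t\rangle\ge L^{-o(1)}\min\bigl\{\sqrt{tL^d},\;L^{d+x'}\bigr\}.
$$
We use this with two values of $t$, and then let $d\to d_{\max}$ and $x'\to x$.

- For $t=N$ it gives $d_{\rm IR}\ge\min\{(D+d)/2,\,d+x'\}$, and hence (7).
- For $t=L^{d+2x'}$ it gives $\langle\mathcal N_t\rangle\ge L^{d+x'-o(1)}$. Now $\mathcal N_t\le N$ gives $d_{\max}\le D-x$, and $\mathcal N_t\le t^\beta\sum_rp_r^\beta$ gives (9).

Finally, $(\lambda-E)^2\le2[(\lambda-E_c)^2+\eta^2]$ for $E\in I$, so $F'(E)\ge\Gamma/2\eta$ throughout $I_0$. By (11), $1-w(M)\le C\,\mathbb P(\Gamma<2\eta M)$. This tends to zero for $M=L^d$ with $d<z-\bar x$, which completes (8). ∎

We now specialize to $D=3$, with $d_{\rm IR}=8/3$ and a window of one level spacing. For every $z\in(3/2,8/3]$, the Theorem gives
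$$
d_{\max}\le\max\{8/3-x,\;7/3\}.\tag{14}
$$
The endpoint $d_{\max}=8/3$ would require $x=0$ at all these broadenings, which is the behavior of a metal.

Conventional scaling predicts $x=z(\alpha_0-3)/3$ with $\alpha_0\approx4.04$ [9,18], so $x\approx0.7$ at $z=2$. Half of this value already gives $d_{\max}\le7/3$. With the competing estimate $d_{\rm IR}\approx2.73$ [6], the bound is about $2.47$, again below $8/3$.

At $z=3$, the two ends of (8) meet if the LDOS has a single typical exponent, $x=\bar x$. In that case
$$
p(d)=\delta(d-3+x).\tag{15}
$$
The discrete part found in Ref. [3] then carries all the probability, and no continuum remains.

**4. Discussion.** We have strengthened $d_{\max}\le d_{\rm IR}$ to a bound with an explicit gap, valid for the lattice Anderson Hamiltonian itself. We close with several comments.

**(i)** Under (1), a subdimensional state with $x>0$ is never of proper dimension. The sites that carry the probability are too few to account for $\mathcal N_\star$. This excludes, for $x>0$, the realization of $f(\alpha)$ proposed in Ref. [8], in which $d_{\max}=d_{\rm IR}$.

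**(ii)** The Lemma is optimal up to logarithms. The comb corresponds to $F(E)=-y\cot(\pi E/\delta)$, for which $F'=M(1+F^2/y^2)$. Its $\Phi$ per unit length is of order $\min\{\sqrt{tM},WM/y\}$. Some input like $x>0$ is also needed in any argument of this generality. A direct sum of ergodic blocks of $L^d$ sites each has $d_{\max}=d_{\rm IR}=d$, and its LDOS stays of order one down to $\eta\sim L^{-d}$.

**(iii)** The input can be stated on the infinite lattice. Take setting (A) with $\eta=(\ln L)^2/L$. By Chebyshev approximation, the resolvent differs from a polynomial in $H$ of degree below $L$ by at most $C\eta^{-1}e^{-c\eta L}$. The diagonal element of such a polynomial involves no path winding around the cube. The periodic and infinite-lattice LDOS thus agree beyond all powers of $L$. If the latter is at most $\eta^a$ with probability tending to one, and $d_{\rm IR}\ge1$, then $d_{\rm IR}-d_{\max}\ge\min\{a,D-d_{\rm IR}\}$ for this window.

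**(iv)** The information dimension is the limit of $\int_0^\infty w(L^s)\,ds$, so $D_1\le d_{\max}$. When $x>0$ and $d_{\max}>z-x$, (9) gives $D_\beta>D_1$ for $\beta<1/2$. Multifractality of the eigenstates is then a consequence of the decay of the order parameter.

**(v)** Relation (15) agrees with the formula obtained in Ref. [7] from a multifractal ansatz and the LDOS symmetry. Neither is needed here. The dimension equals $2$ exactly when $x=1$ at $z=3$, while the conventional value $x\approx1.04$ puts it near $1.96$. Our bounds do not decide between these values.

**(vi)** The Theorem is unconditional, but its application has limits. We have not proved that $x>0$, or that $x=\bar x$, at the three-dimensional transition. The bounds also concern the probability $w$. If the mean counts of Ref. [3] were dominated by a vanishing fraction of states, their exponents could exceed our $d_{\max}$. They would then no longer describe where the electron is found.
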